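\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{question}[defi]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Crit}{\operatorname{Crit}}

\begin{document}

\title{On link types of clean intersections of isotopic Lagrangian $3$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Generating functions show that the intersection of the zero section of a cotangent bundle with a Hamiltonian image of itself obeys stable Morse theory. We ask whether it obeys ordinary Morse theory, and we answer this for clean intersections in $T^*S^3$. If two Hamiltonian isotopic Lagrangian $3$-spheres meet cleanly along a link with two components, then it is a Hopf link. Stable Morse theory, by contrast, allows every link with two components. With four components every knot type can appear, so the intersection need not be the critical set of any Morse-Bott function. To prove the first result, we delete the intersection, close up the resulting Lagrangian cobordism to a monotone Lagrangian submanifold, and show that its holomorphic disks give a non-zero central element of its group ring.
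\end{abstract}

\section{Introduction}

\textbf{Background and motivation.}
Let $f$ be a function on a closed manifold $Q$. The graph of $df$ is Hamiltonian isotopic to the zero section $Q\subset T^*Q$ and meets it along the critical set $\Crit f$. This intersection is clean exactly when $f$ is Morse-Bott. Arnold's conjecture predicts that a general Hamiltonian image $\varphi(Q)$ meets $Q$ at least as often as such a graph does.

What generating functions prove is weaker by a stabilization. By \cite{Si}, the set $Q\cap\varphi(Q)$ is the projection of the critical set of a function on $Q\times\R^N$ which is quadratic at infinity. The resulting restrictions are called \textit{stable Morse theory}; see \cite{EG}. Stable and ordinary Morse theory are different \cite{D1}, and it is an old problem to decide which of the two governs Lagrangian intersections.

The difference is very large for links in $S^3$. If the critical set of a Morse-Bott function on $S^3$ is a link, then it is built from Hopf links by split sums, connected sums and cabling \cite{M,W}. After stabilization, every link with two components occurs (Theorem \ref{intro-stable}). We therefore consider the following form of the problem.

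\begin{question}\label{question}
Let $\varphi$ be a Hamiltonian diffeomorphism of $T^*Q$ such that $Q$ and $\varphi(Q)$ meet cleanly.
\begin{enumerate}
\item[(a)] Must $Q\cap\varphi(Q)$ be the critical set of a Morse-Bott function on $Q$?
\item[(b)] Is $Q\cap\varphi(Q)$ subject to any restriction beyond stable Morse theory?
\end{enumerate}
\end{question}

We do not know a reference where the problem is written in this form for clean intersections. We show that the answer to (a) is no and the answer to (b) is yes. Thus the possible clean intersections lie strictly between those of the two Morse theories. We do not settle the counting problem for transverse intersections.

\medskip\noindent
\textbf{Notation.}
Homology and Floer cohomology have coefficients in $\Z/2$ unless other coefficients are shown. By $(X,\lambda)$ we denote a $6$-dimensional Liouville manifold with $2c_1(TX)=0$. Every Lagrangian sphere in $X$ is exact and admits a grading.

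\medskip\noindent
\textbf{Main results.}
We call two Lagrangian spheres \textit{Floer equivalent} if they are isomorphic in the Fukaya category (Definition \ref{def-equiv}). Hamiltonian isotopic spheres are Floer equivalent.

\begin{thm}[Theorem \ref{main}]\label{intro-main}
Let $L_0$ and $L_1$ be Floer equivalent Lagrangian spheres in $X$ which meet cleanly along a set with at most two components. Then $L_0=L_1$, or $L_0\cap L_1$ consists of two points, or $L_0\cap L_1$ is a Hopf link both in $L_0$ and in $L_1$. In particular, $L_0\cap L_1$ is the critical set of a Morse-Bott function on $L_0$.
\end{thm}

The isotopy need not stay in a Weinstein neighborhood of $L_0$. The second result shows that this theorem cannot be deduced from stable Morse theory.

\begin{thm}[Proposition \ref{prop-stable}]\label{intro-stable}
Every link in $S^3$ with two components is the clean intersection of the zero section with an immersed exact Lagrangian submanifold of $T^*S^3$ which has a generating function quadratic at infinity.
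\end{thm}

The third result shows that a bound on the number of components is necessary.

\begin{thm}[Proposition \ref{prop-four}]\label{intro-four}
For every knot $K$, there is a Hamiltonian image of the zero section of $T^*S^3$ which meets the zero section cleanly along a link with four components, two of which have the knot type of $K$. If $K$ is hyperbolic, this link is not the critical set of any Morse-Bott function on $S^3$.
\end{thm}

The case of three components is left open.

The proof of Theorem \ref{intro-main} starts from an idea of Okamoto \cite{O}. If a Lagrangian submanifold meets the zero section cleanly along $K$, he deletes $K$ and regards the remainder as a Lagrangian cobordism whose negative end is the unit conormal bundle of $K$. Holomorphic disks on this cobordism then detect the knot type, because they can be counted with coefficients that record the meridian of $K$. He assumes that $K$ is connected, so that the cobordism has a primitive which is constant on the negative end.

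In our setting the intersection is disconnected, and the primitive takes different values on the two ends. We fill the ends by the link exterior in $L_0$ and obtain a closed Lagrangian submanifold $\Lambda$, which is not exact. Floer cohomology shows that the two components differ in degree by $2$, with the same sign as their difference in action. Hence $\Lambda$ is monotone. The equivalence of $L_0$ and $L_1$ then forces $HF(\Lambda,\Lambda)=0$. It follows that the disks of Maslov index $2$ give a non-zero central element of $\Z/2[\pi_1(\Lambda)]$, and this is possible only if both link exteriors are $T^2\times[0,1]$.

\medskip\noindent
\textbf{Relation to Smith's question and preceding results.}
Smith asked whether a Hamiltonian isotopy can change the knot type of a circle along which two Lagrangian spheres meet cleanly. For the unknot, see Ganatra-Pomerleano \cite{GP}, Smith-Wemyss \cite{SW} and Asplund-Li \cite{AL}. For conormal bundles of knots, see Okamoto \cite{O} and Asano-Okamoto \cite{AO}. All these results concern a connected intersection. They do not apply here, since two distinct Floer equivalent spheres never have a connected clean intersection.

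Several steps of our proof come from earlier work. Surgery along a clean circle is used in \cite{GP} to study knot types, and by Greene-Lobb \cite{GL} to study inscription problems. The argument that disks of Maslov index $2$ produce elements with finite conjugacy classes is due to Fukaya \cite{F} and Damian \cite{D2,D3}. Evans-K\k{e}dra \cite{EK} applied it to monotone Lagrangian submanifolds of $\C^3$. In those works the Floer cohomology vanishes by displacement. Here we have no displacement, and we use the cone decomposition of Biran-Cornea \cite{BC1,BC2}.

\medskip\noindent
\textbf{Organization of paper.}
Section \ref{sec-clean} determines the degrees and actions of the two components and constructs $\Lambda$. Section \ref{sec-floer} proves that $HF(\Lambda,\Lambda)=0$ and draws the consequence for holomorphic disks. Section \ref{sec-link} proves the three theorems above.

\section{Clean intersection with two components}\label{sec-clean}

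\subsection{Preliminaries}

Two submanifolds $L_0$ and $L_1$ meet \textit{cleanly} if each component $K$ of $L_0\cap L_1$ is a submanifold with $T_xK=T_xL_0\cap T_xL_1$ for all $x\in K$.

\begin{defi}\label{def-equiv}
Lagrangian spheres $L_0,L_1\subset X$ are \textit{Floer equivalent} if, for some choice of gradings, there are classes in $HF^0(L_0,L_1)$ and $HF^0(L_1,L_0)$ whose products in both orders are the units.
\end{defi}

Besides Hamiltonian isotopic spheres, examples are given by the zero section and any Lagrangian sphere in $T^*S^3$ \cite{Ab}. From now on, $L_0$ and $L_1$ are Floer equivalent and carry such gradings. Then $HF^*(L_0,L_1)$ is a free module of rank one over $H^*(L_0)$. It has one non-zero class in degree $0$ and one in degree $3$, and the first is an isomorphism. The same holds for $HF^*(L_1,L_0)$.

The gradings orient $L_0$ and $L_1$, so that the parity of the degree of a transverse intersection point is determined by its sign. We also fix primitives of $\lambda$ on $L_0$ and $L_1$. Their difference is constant on each component of a clean intersection and is called its \textit{action}. We choose the sign so that the Floer differential increases the action.

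\subsection{Floer cohomology of Lagrangian spheres with clean intersection}

We use the following standard consequence of Po\'zniak's theorem and the action filtration; see \cite{P,Sc}. A component $K$ of a clean intersection has a \textit{degree} $i\in\Z$, and its local Floer cohomology is $H^{*-i}(K)$. If $L_0\cap L_1=K$, this is all of $HF^*(L_0,L_1)$. If $L_0\cap L_1=K_0\sqcup K_1$, with degrees $i_0,i_1$ and actions $a_0\leq a_1$, there is a long exact sequence
\begin{equation}\label{les}
\cdots\to H^{*-i_1}(K_1)\to HF^*(L_0,L_1)\to H^{*-i_0}(K_0)\xrightarrow{\ \delta\ }H^{*+1-i_1}(K_1)\to\cdots .
\end{equation}
If $a_0=a_1$, then $\delta=0$. If $a_0<a_1$, the image of $H^{*-i_1}(K_1)$ in $HF^*(L_0,L_1)$ is an $H^*(L_0)$-submodule. Indeed, the module structure counts strips with a boundary constraint, and these do not decrease the action.

\begin{lem}\label{lem-degree}
Suppose that $L_0\cap L_1$ is clean and has at most two components. Then one of the following holds:
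\begin{enumerate}
\item $L_0=L_1$.
\item $L_0\cap L_1$ consists of two points.
\item $L_0\cap L_1$ consists of two circles $K_0,K_1$, with $i_0=0$, $i_1=2$, $a_0<a_1$ and $\delta\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
The intersection is not empty, since $HF^*(L_0,L_1)\neq0$. If it is connected, it has the cohomology of $S^3$ up to a shift. It then has dimension $3$, and $L_0=L_1$.

Suppose there are two components. Each has dimension at most $2$. Let $P_j(t)$ be the Poincar\'e polynomial of $H^{*-i_j}(K_j)$. Its exponents lie in an interval of length at most $2$, and its lowest and highest coefficients are $1$. By \eqref{les},
\[
P_0=S_0+R,\qquad P_1=S_1+tR,\qquad S_0+S_1=1+t^3,
\]
where $R$ records the rank of $\delta$ in each degree and $S_1$ is the Poincar\'e polynomial of the image of $H^{*-i_1}(K_1)$. Neither $S_j$ can equal $1+t^3$. If $R=0$, each $P_j$ is therefore a monomial, and we are in the second case.

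Let $R\neq0$. Then $a_0<a_1$. The class of degree $0$ generates $HF^*(L_0,L_1)$ as a module, so $S_1\neq1$. Hence
\[
P_0=1+R,\qquad P_1=t^3+tR .
\]
Every exponent $e$ of $R$ satisfies $|e|\leq2$ and $|e-2|\leq2$, so $e\in\{0,1,2\}$. If $e=0$ occurred, the lowest coefficient of $P_0$ would exceed $1$. If $e=2$ occurred, the highest coefficient of $P_1$ would exceed $1$. Thus $R$ is a multiple of $t$, and the highest coefficient of $P_0$ shows that $R=t$. We obtain $P_0=1+t$ and $P_1=t^2+t^3$, which is the third case.
\end{proof}

Until the end of Section \ref{sec-floer}, we assume that the third case holds.

\subsection{Lagrangian cobordism arising from the two circles}\label{subsec-surgery}

The normal bundle of $K_j$ in $L_0$ is trivial. By \cite[Proposition 3.4.1]{P}, a neighborhood of $K_j$ in $X$ is symplectomorphic to a neighborhood of $S^1\times\{0\}$ in $T^*S^1\times\C^2$, with
\[
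L_0=S^1\times\R^2,\qquad L_1=S^1\times\sqrt{-1}\,\R^2 .
\]
Fix a small $\epsilon>0$ and an embedded curve $\gamma\colon\R\to\C$ such that $\gamma(t)=t$ for $t\leq-\epsilon$, $\gamma(t)=\sqrt{-1}\,t$ for $t\geq\epsilon$, and $\gamma(t)$ lies in the open second quadrant for $|t|<\epsilon$. Near each $K_j$, replace $L_0\cup L_1$ by the Lagrangian handle
\[
S^1\times\{\gamma(t)x\mid t\in\R,\ x\in\R^2,\ |x|=1\}.
\]
We use the same curve $\gamma$ at $K_0$ and $K_1$, with the same roles for $L_0$ and $L_1$. The result is a closed connected embedded Lagrangian submanifold
\[
\Lambda=E_0\cup_{T_0\sqcup T_1}E_1 .
\]
Here $E_i$ is diffeomorphic to the exterior of the link $K_0\cup K_1$ in $L_i$, and $T_j$ is the torus $\{t=0\}$ in the handle at $K_j$. The piece $E_1$ is the cobordism considered in \cite{O}, with two negative ends and no positive end. The piece $E_0$ fills these ends.

The trace of the surgery is an embedded Lagrangian cobordism $V\subset X\times\C$ with the end $\Lambda$ on one side and the ends $L_0,L_1$ on the other. It is constructed in \cite[Section 6.1]{BC1} for transverse intersections. The construction is local, and we take its product with $S^1$; see \cite{MW} for clean intersections in general. Away from the handles, $V$ consists of products of the link exteriors with arcs. It is homotopy equivalent to $L_0\cup L_1$.

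Since $L_0$ and $L_1$ are simply connected, $\pi_1(V)\cong\Z$. A generator is a loop in $\Lambda$ which crosses each of $T_0$ and $T_1$ once. Thus a generator $\sigma$ of $H^1(V;\Z)$ restricts on $\Lambda$ to a class which vanishes on $E_0$ and $E_1$ and takes the value $\pm1$ on this loop. We denote the restriction by $\sigma$ as well.

\begin{lem}\label{lem-monotone}
The map $\pi_1(V)\to\pi_1(X\times\C)$ is trivial. For one choice of the sign of $\sigma$, the Liouville class of $V$ is $(a_1-a_0)\sigma$ and its Maslov class is $2\sigma$. In particular, $V$ and $\Lambda$ are orientable and monotone, with minimal Maslov number $2$.
\end{lem}

\begin{proof}
Since $\delta\neq0$, there is a Floer strip, for a small perturbation of $(L_0,L_1)$, from a point near $K_0$ to a point near $K_1$. Hence there is a smooth strip with boundary on $L_0$ and $L_1$ which runs from $K_0$ to $K_1$. Its area is $a_1-a_0$. As $K_0$ and $K_1$ have the same dimension, its Maslov index in the sense of Robbin and Salamon is $i_1-i_0=2$.

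Round off its two corners through the handles. This gives a disk with boundary on $\Lambda$, and the boundary generates $\pi_1(V)$. Rounding a corner changes the area and the index by amounts which depend only on the local model and on the direction in which the boundary crosses the handle. The two local models are the same and the two directions are opposite, so the changes cancel. The disk therefore has area $a_1-a_0>0$ and Maslov index $2$.

Both classes are multiples of $\sigma$, so this determines them. The classes of $\Lambda$ are their restrictions. Orientability follows because the Maslov class is even.
\end{proof}

\begin{lem}\label{lem-ori}
The orientation of $\Lambda$ which agrees with that of $L_0$ on $E_0$ is opposite to that of $L_1$ on $E_1$.
\end{lem}

\begin{proof}
We work in the model at $K_0$. Orient $\R^2$ so that $S^1\times\R^2$ has the orientation of $L_0$, and orient $e^{\sqrt{-1}\theta}\R^2$ by multiplication. For $0<\theta\leq\pi/2$, the Lagrangian $S^1\times e^{\sqrt{-1}\theta}\R^2$ meets $L_0$ cleanly along $K_0$. For small $\theta$ it is the graph of the differential of a definite quadratic form on $\R^2$, oriented by the projection. Such a form has index $0$ or $2$, so $K_0$ has even degree for this orientation. Since $i_0=0$, the orientation obtained at $\theta=\pi/2$ is that of $L_1$.

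The map $(t,x)\mapsto\gamma(t)x$ reverses the orientation given by polar coordinates for $t\leq-\epsilon$, where $|\gamma(t)|$ decreases. It preserves that orientation for $t\geq\epsilon$. This proves the lemma.
\end{proof}

\section{Floer theory of the surgery}\label{sec-floer}

\subsection{Setup}

We recall the results on monotone Lagrangian submanifolds that we need. Let $N$ be closed, connected and monotone, with minimal Maslov number at least $2$. Fix a generic almost complex structure and a generic point $p\in N$. For $g\in\pi_1(N,p)$, let $n_g\in\Z/2$ count the holomorphic disks of Maslov index $2$ whose boundary passes through $p$ and represents $g$. Only finitely many $n_g$ are non-zero. Put $d_N=\sum_g n_g\in\Z/2$.

We work in the Fukaya category of monotone Lagrangian submanifolds with $d_N=0$, which contains all Lagrangian spheres of $X$. Its version with rank one local systems over a field is described in \cite[Section 2]{Sh}.

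\begin{thm}[Biran-Cornea \cite{BC1,BC2}]\label{thm-BC}
Let $V\subset X\times\C$ be a connected monotone Lagrangian cobordism from $\Lambda$ to $(L_0,L_1)$, with minimal Maslov number at least $2$ and with trivial map $\pi_1(V)\to\pi_1(X\times\C)$. Then $d_\Lambda=d_{L_0}=d_{L_1}$. Moreover, there is a Floer class $c$ between $L_0$ and $L_1$ such that $\Lambda$ is isomorphic to the cone of $c$ in the ungraded derived Fukaya category.
\end{thm}

The direction of $c$ depends on the order of the two ends and will not matter. The map induced by $c$ has the following description. For a test object $N$, take a curve $\ell\subset\C$ which crosses the ends $L_0$ and $L_1$ once each. The Floer complex of $N\times\ell$ and $V$ is the sum of $CF(N,L_0)$ and $CF(N,L_1)$, and multiplication by $c$ is induced by the part of its differential which goes from one summand to the other. As noted in \cite{BC1}, the theory applies to tame symplectic manifolds as well as to closed ones.

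\begin{thm}[Damian \cite{D2,D3}]\label{thm-Damian}
Let $N$ be closed, connected and monotone, with minimal Maslov number $2$.
\begin{enumerate}
\item The number $n_g$ depends only on the conjugacy class of $g$.
\item Suppose that $n_g=0$ for all $g$. Let $(C_*,\partial_0)$ be a Morse complex of $N$ lifted to the universal cover $\widetilde N$. Then there are $\pi_1(N)$-equivariant maps $\partial_k\colon C_*\to C_{*-1+2k}$, for $k\geq1$, such that $\partial=\sum_{k\geq0}\partial_k$ satisfies $\partial^2=0$. The quotient of $(C_*,\partial)$ by $\pi_1(N)$ computes $HF(N,N)$.
\end{enumerate}
\end{thm}

Finally, if $N_t$ denotes $N$ with a rank one local system $\F_t$ over a field $\F$ and $HF(N_t,N)$ is defined, Oh's spectral sequence \cite{Oh} gives
\begin{equation}\label{oh}
\dim HF(N_t,N)\leq\dim H_*(N;\F_t).
\end{equation}

\subsection{Vanishing of Floer cohomology}

By Lemma \ref{lem-monotone}, Theorem \ref{thm-BC} applies to the cobordism of Subsection \ref{subsec-surgery}. Since $L_0$ is exact, we obtain
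\begin{equation}\label{d-zero}
d_\Lambda=0 .
\end{equation}

Let $\F=(\Z/2)(\tau)$ be the field of rational functions in $\tau$, and put $t=\tau^2$. Let $\Lambda_t$ be $\Lambda$ with the local system $\F_t$ whose holonomy along a loop $g$ is $t^{\sigma(g)}$. Every disk of Maslov index $2$ has $\sigma=1$ on its boundary. Their weighted count is therefore $t\,d_\Lambda=0$, so $\Lambda_t$ is an object of the same Fukaya category as $\Lambda$ and $L_0$, taken over $\F$.

\begin{lem}\label{lem-twist}
We have $\dim_\F HF(\Lambda_t,L_0)=\dim_{\Z/2}HF(\Lambda,L_0)$ and $\dim_\F HF(\Lambda_t,\Lambda)\leq4$.
\end{lem}

\begin{proof}
Perturb $L_0$ to be transverse to $\Lambda$. Join each intersection point $x$ to a base point by a path in $\Lambda$. Extending a grading along this path gives $x$ an integer degree $|x|$. The boundary arc in $\Lambda$ of a strip from $x$ to $y$ closes up to a loop; let $k$ be the value of $\sigma$ on it. Since the Maslov class of $\Lambda$ is $2\sigma$ and $L_0$ is graded, a strip of index $1$ satisfies
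\[
2k=\pm(1+|x|-|y|),
\]
with a sign fixed by conventions. Its weight is thus $\tau^{\pm(1+|x|-|y|)}$. After rescaling each generator $x$ by a power of $\tau$, the twisted differential becomes $\tau^{\pm1}$ times the untwisted one. This proves the equality.

For the inequality we use \eqref{oh}. Since $t\neq1$, the groups $H_0(\Lambda;\F_t)$ and $H_3(\Lambda;\F_t)$ vanish. The Euler characteristic is zero, so $H_1$ and $H_2$ have the same dimension. The local system is trivial on $E_0$ and $E_1$. In the Mayer-Vietoris sequence, the map
\[
H_0(T_0;\F)\oplus H_0(T_1;\F)\to H_0(E_0;\F)\oplus H_0(E_1;\F)
\]
is a surjection between spaces of dimension $2$, and hence is injective. So $H_1(\Lambda;\F_t)$ is the cokernel of
\[
H_1(T_0;\F)\oplus H_1(T_1;\F)\to H_1(E_0;\F)\oplus H_1(E_1;\F)\cong\F^4 .
\]
This map has rank at least $2$, because the two meridians form a basis of $H_1(E_0;\F)$. Therefore $\dim H_1(\Lambda;\F_t)\leq2$, and the total dimension is at most $4$.
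\end{proof}

\begin{prop}\label{prop-vanish}
$HF(\Lambda,\Lambda)=0$.
\end{prop}

\begin{proof}
Suppose not, and let $c$ be the class in Theorem \ref{thm-BC}.

We first show that $c$ has even degree. Orient $V$, the curve $\ell$, and a test sphere $N$. The Floer complex of $N\times\ell$ and $V$ is graded modulo $2$ by the signs of the intersection points, and its differential is odd. The curve $\ell$ crosses the two ends in the same direction. Up to a common sign, the signs of the generators are thus those of $N\cap L_0$ and $N\cap L_1$, computed with the boundary orientations induced by $V$. Away from the handles $V$ is a product, so Lemma \ref{lem-ori} shows that exactly one of these boundary orientations agrees with the given orientation. Hence multiplication by $c$ is even for the given orientations. Taking $N$ to be the source of $c$ and applying this map to the unit, we see that $c$ is even.

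The only non-zero even class between $L_0$ and $L_1$ is the isomorphism of degree $0$. The cone of an isomorphism is the zero object, which our supposition excludes. So $c=0$, and, ignoring gradings,
\[
\Lambda\cong L_0\oplus L_1\cong L_0\oplus L_0 .
\]
In particular, $\dim HF(\Lambda,L_0)=4$. This isomorphism is given by Floer classes among $\Lambda$, $L_0$ and $L_1$. It therefore remains valid after we extend scalars to $\F$ and add the object $\Lambda_t$ to the category. The equality in Lemma \ref{lem-twist} gives
\[
\dim HF(\Lambda_t,\Lambda)=2\dim HF(\Lambda_t,L_0)=8 ,
\]
which contradicts the inequality in the same lemma.
\end{proof}

\subsection{Disks of Maslov index two}

Put $\pi=\pi_1(\Lambda)$. This group is infinite, since $\sigma\colon\pi\to\Z$ is surjective.

\begin{prop}\label{prop-central}
There are two distinct elements $g,h\in\pi$ with finite conjugacy classes and with $\sigma(g)=\sigma(h)=1$.
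\end{prop}

\begin{proof}
Suppose first that $n_g=0$ for all $g\in\pi$. We use the complex $(C_*,\partial)$ of Theorem \ref{thm-Damian}, which is concentrated in degrees $0$ to $3$. Let $x\in C_0$ be a lift of a local minimum. The component of $\partial^2x=0$ in $C_0$ is $\partial_0\partial_1x=0$. Since $H_1(\widetilde\Lambda)=0$, there is $\xi\in C_2$ with $\partial_0\xi=\partial_1x$. Then
\[
\eta=\partial(x+\xi)=\partial_2x+\partial_1\xi
\]
lies in $C_3$, and $\partial_0\eta=\partial\eta=0$. The manifold $\widetilde\Lambda$ is connected and non-compact, so $\partial_0$ is injective on $C_3$. Hence $\eta=0$.

The image of $x+\xi$ in the quotient complex is thus a cycle. Consider the functional which adds the coefficients of all critical points of index $0$. It takes the value $1$ on this cycle. It vanishes on boundaries, because only $\partial_0$ has a component in degree $0$. So $HF(\Lambda,\Lambda)\neq0$, contrary to Proposition \ref{prop-vanish}.

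Therefore the finite set $\{g\mid n_g\neq0\}$ is not empty. By \eqref{d-zero}, it has an even number of elements. It is invariant under conjugation by Theorem \ref{thm-Damian}, and $\sigma=1$ on it by Lemma \ref{lem-monotone}.
\end{proof}

\section{Links as clean intersections}\label{sec-link}

\subsection{Generating functions}

We first describe what stable Morse theory allows. Let $F\colon S^3\times\R^N\to\R$ be a function such that, outside a compact set, $F(q,\xi)-|\xi|^2$ depends only on $q$. If $0$ is a regular value of $\partial_\xi F$, then $F$ generates the immersed exact Lagrangian submanifold
\[
\{(q,\partial_qF(q,\xi))\mid\partial_\xi F(q,\xi)=0\}\subset T^*S^3 .
\]
Its intersections with the zero section correspond to the critical points of $F$.

Let $f_0(z_1,z_2)=|z_1|^2$ on $S^3\subset\C^2$. This is a Morse-Bott function whose critical set is a Hopf link $H_0\cup H_1$.

\begin{prop}\label{prop-stable}
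For every link $K_0\cup K_1\subset S^3$, there is such a function $F$ on $S^3\times\R^2$ which is Morse-Bott with critical set $(K_0\cup K_1)\times\{0\}$. The Lagrangian submanifold that it generates meets the zero section cleanly along $K_0\cup K_1$.
\end{prop}

\begin{proof}
Choose an orientation-preserving diffeomorphism $h_j$ from a tubular neighborhood of $K_j$ to one of $H_j$, taking $K_j$ to $H_j$. In the simply connected $5$-manifold $S^3\times\R^2$, any two embeddings of $S^1\sqcup S^1$ are isotopic. The normal framings of a circle form a torsor over $\pi_1(SO(4))=\Z/2$, and composing $h_j$ with a full twist changes the class of the framing. After twisting if necessary, there is thus a compactly supported diffeomorphism $\Psi$ of $S^3\times\R^2$ which equals $h_j\times\mathrm{id}$ near $K_j\times\{0\}$ for $j=0,1$.

Let $F$ be the pullback of $f_0(q)+|\xi|^2$ by $\Psi$. It has the required critical set, and it equals $f_0(h_j(q))+|\xi|^2$ near $K_j\times\{0\}$. The transversality condition holds near the critical set and near infinity. A small compactly supported perturbation away from the critical set achieves it everywhere and creates no critical points. The sheet of the generated Lagrangian submanifold through $K_j$ is the graph of $d(f_0\circ h_j)$, so the intersection is clean.
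\end{proof}

\subsection{Proof of main theorem}

\begin{thm}\label{main}
Let $L_0$ and $L_1$ be Floer equivalent Lagrangian spheres in $X$ which meet cleanly along a set with at most two components. Then $L_0=L_1$, or $L_0\cap L_1$ consists of two points, or $L_0\cap L_1$ is a Hopf link both in $L_0$ and in $L_1$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-degree}, we may assume that the intersection consists of two circles. Let $\Lambda$ be as in Subsection \ref{subsec-surgery}, and let $g,h\in\pi$ be given by Proposition \ref{prop-central}.

\textit{Step 1: $\Lambda$ is irreducible.}
In a non-trivial free product other than $\Z/2*\Z/2$, every element other than the identity has an infinite conjugacy class. The group $\Z/2*\Z/2$ does not surject onto $\Z$. So $\pi$ is not a non-trivial free product, and the closed orientable manifold $\Lambda$ is prime by the Poincar\'e conjecture. If $\Lambda$ were $S^1\times S^2$, then $\sigma\colon\pi\to\Z$ would be injective, and we would have $g=h$. Hence $\Lambda$ is irreducible.

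\textit{Step 2: the tori are incompressible.}
Each $T_j$ is non-separating in $\Lambda$. Compressing it would produce a non-separating sphere, which Step 1 excludes. By the loop theorem, $\pi_1(T_j)$ injects into $\pi$, and hence into $\pi_1(E_0)$ and $\pi_1(E_1)$. So $\pi$ is the fundamental group of a graph of groups with vertex groups $\pi_1(E_0),\pi_1(E_1)$ and edge groups $\pi_1(T_0),\pi_1(T_1)$. The underlying graph is a circle. Let $\mathcal T$ be the Bass-Serre tree.

\textit{Step 3: $\mathcal T$ is a line.}
The homomorphism $\sigma$ vanishes on all vertex stabilizers and $\sigma(g)=1$. Thus $g$ acts on $\mathcal T$ as a translation along an axis $\mathcal A$, and $\mathcal A$ projects onto the whole underlying graph. The centralizer of $g$ has finite index in $\pi$, so it contains a normal subgroup $\pi'$ of finite index. The group $\pi'$ preserves $\mathcal A$ and contains a positive power of $g$. Hence $\mathcal A$ is the only line preserved by $\pi'$. Since $\pi'$ is normal, $\pi$ preserves $\mathcal A$. Every edge of $\mathcal T$ is a translate of an edge of $\mathcal A$, so $\mathcal T=\mathcal A$.

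\textit{Step 4: conclusion.}
A vertex of $\mathcal T$ corresponding to $E_i$ has valence
\[
[\pi_1(E_i):\pi_1(T_0)]+[\pi_1(E_i):\pi_1(T_1)] ,
\]
and this equals $2$ by Step 3. So $\pi_1(T_0)\to\pi_1(E_i)$ is an isomorphism. By \cite[Theorem 10.2]{H}, $E_i$ is diffeomorphic to $T^2\times[0,1]$. The exterior of $K_0$ in $L_i$ is the union of $E_i$ and a tubular neighborhood of $K_1$. It is therefore a solid torus with core $K_1$, which means that $K_0\cup K_1$ is a Hopf link in $L_i$.
\end{proof}

The three possibilities are the critical sets of a constant function, of a Morse function with two critical points, and of $f_0$. This gives the last assertion of Theorem \ref{intro-main}. Together with Proposition \ref{prop-stable}, it answers Question \ref{question}(b).

\subsection{Links with four components}

The next construction is a finger move along an isotropic annulus. Such an annulus has dimension $2$, so it can be made disjoint from the other sheets of a Lagrangian submanifold.

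\begin{prop}\label{prop-four}
For every knot $K\subset S^3\setminus(H_0\cup H_1)$, there is a Hamiltonian image of the zero section of $T^*S^3$ which meets the zero section cleanly along the union of $H_0\cup H_1$ and two parallel copies of $K$. If $K$ is hyperbolic, this link is not the critical set of a Morse-Bott function on $S^3$.
\end{prop}

\begin{proof}
We start from the graph $L$ of $df_0$. After perturbing $K$, we may assume that $f_0|_K$ is Morse, so that $df_0$ is conormal to $K$ at only finitely many points. We can then choose coordinates $(s,y_1,y_2)\in S^1\times D^2$ on a tubular neighborhood of $K$, with $K=\{y_1=y_2=0\}$, such that $dy_1$ is nowhere a negative multiple of $df_0$ along $K$.

\textit{Step 1: we place a standard sheet over $K$.}
For $r\in[0,1]$, put $g_r=(1-r)f_0+ry_1$ and
\[
c_r=\{(q,dg_r(q))\mid q\in K\}\subset T^*S^3 .
\]
These circles avoid the zero section. Over the tubular neighborhood, fiberwise translation by $r\,d(y_1-f_0)$ is a Hamiltonian flow. Multiply its Hamiltonian by a time-dependent cutoff function which equals $1$ near $c_r$ and vanishes near the zero section. The resulting isotopy takes $L$ to a Lagrangian sphere $L'$ which agrees with $L$ near the zero section and with the graph of $dy_1$ near $c_1$.

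\textit{Step 2: we clear an annulus.}
Let
\[
A=\{(q,u\,dy_1)\mid q\in K,\ -1\leq u\leq2\}.
\]
Near $c_1$ we have $L'\cap A=c_1$, and near the zero section $L'\cap A$ is empty. Since $\dim L'+\dim A<6$, a generic small Hamiltonian perturbation, supported away from $c_1$ and from the zero section, achieves $L'\cap A=c_1$. Let $\Gamma\subset L'$ be the graph of $dy_1$ over a thin open tube around $K$. Then $L'\setminus\Gamma$ is compact and disjoint from $A$, so it is disjoint from a neighborhood $U$ of $A$.

\textit{Step 3: we push the sheet through the zero section.}
Choose a smooth function $\beta\geq0$, supported in $[-1,1]$ and positive on $(-1,1)$, with $-1\leq\beta'\leq2$. We require that $\{\beta'\geq1\}$ is an interval $[u_-,u_+]$, that $\beta'>1$ in its interior, and that $\beta''(u_\pm)\neq0$. Choose also a smooth function $\chi$ with values in $[0,1]$ and support $[-1,1]$, such that $\chi(0)=1$, $\chi''(0)<0$, and $0$ is its only critical point in $(-1,1)$. For $r\in[0,1]$, put
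\[
h_r=y_1-r\,\epsilon\,\beta(y_1/\epsilon)\,\chi(y_2/\rho).
\]
Then $\partial h_r/\partial y_1\in[-1,2]$ and $\partial h_r/\partial y_2=O(\epsilon/\rho)$. If $\rho$ and $\epsilon/\rho$ are small enough, $h_r-y_1$ is supported in the thin tube, and the graph of $dh_r$ over this support lies in $U$. Replacing $\Gamma$ by the graph of $dh_r$ thus gives an isotopy of embedded Lagrangian spheres. Such an isotopy is induced by a Hamiltonian isotopy.

At a critical point of $h_1$ we have $\beta'\chi=1$ and $\beta\chi'=0$. The first equation gives $\beta'\geq1$ and $\chi>0$, and so $\beta>0$. The second then gives $y_2=0$. Therefore
\[
\Crit h_1=\{y_1=\epsilon u_\pm,\ y_2=0\}.
\]
The normal Hessian there is diagonal, with the non-zero entries $-\beta''(u_\pm)/\epsilon$ and $-\epsilon\beta(u_\pm)\chi''(0)/\rho^2$. So the new intersection is clean and consists of two parallel copies of $K$.

Finally, a Morse-Bott function on $S^3$ whose critical set is a link defines a round handle decomposition. It hence defines a non-singular Morse-Smale flow whose closed orbits form that link. By Wada's theorem \cite{W}, each component of such a link is obtained from unknots by cabling and connected sums. In particular, no component is hyperbolic.
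\end{proof}

This answers Question \ref{question}(a) in the negative.

\begin{rem}
With three circles, the trace of the surgery has two independent loops, and their areas need not be proportional to their Maslov indices. The proof of Theorem \ref{main} therefore does not apply. We do not know whether a clean intersection with three components is always the critical set of a Morse-Bott function.
\end{rem}

\end{document}
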